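\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Approximating the Best Plane Spanner:\\ No PTAS and a Nearly Tight Subexponential Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-hard to distinguish point sets that have a plane spanner of maximum degree 3 and spanning ratio at most $1.39998$ from point sets on which every plane graph has spanning ratio at least $1.40002$. Thus, unless P${}={}$NP, there is no PTAS for the minimum dilation triangulation, or for the best plane spanner of maximum degree $\Delta$, for any $\Delta\ge3$. We also give a $(1+\varepsilon)$-approximation of the minimum dilation triangulation in time $2^{\sqrt n(\log n/\varepsilon)^{O(1)}}$, and show that time $2^{o(\sqrt n)}$ is impossible under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

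Consider a graph $G$ whose vertices form a set $P$ of $n$ points in the plane and whose edges are line segments. Write $d_G(p,q)$ for the length of a shortest path from $p$ to $q$ in $G$. The \emph{spanning ratio} of $G$ is the maximum of $d_G(p,q)/|pq|$ over distinct $p,q\in P$, and $G$ is a \emph{$t$-spanner} if this ratio is at most $t$. The graph is \emph{plane} if no two edges cross and no edge has a vertex in its interior. Let $t_\Delta(P)$ be the smallest spanning ratio of a plane graph on $P$ of maximum degree at most $\Delta$. Extra edges never increase the ratio, so $t_\infty(P)$ is attained by a triangulation, the \emph{minimum dilation triangulation}. The \emph{spread} $\Phi$ of $P$ is its largest distance divided by its smallest.

Most work on plane spanners bounds $t_\Delta(P)$ for all $P$ at once. Chew \cite{chew} proved $t_\infty(P)\le2$. The Delaunay triangulation gives $1.998$ \cite{xia}, recently lowered to $1.5949$ \cite{mo}, and some point sets need $1.44116$ \cite{fkp}. Bose, Hill and Smid \cite{bhs} showed that degree 8 suffices for a ratio of about $4.414$, and Kanj \emph{et al.} \cite{kpt} that degree 4 suffices for a ratio of 20.

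These bounds do not say how close one can get to the best plane spanner of a \emph{given} point set. The algorithmic problem goes back to Eppstein \cite{eppstein}. Fekete \emph{et al.} \cite{fkp} list its complexity as open and give exact methods that work well in practice. Buchin \emph{et al.} \cite{oriented} point out that it is unknown whether a polynomial time approximation scheme (PTAS) exists. This approximation question is our subject. Table~\ref{tab:known} lists the closest results. The hardness results there concern exact optimization under a budget on the number or the weight of the edges.

\begin{table}
\centering
\begin{tabular}{|l|l|l|}
\hline
Paper & Graphs & Result\\
\hline\hline
Cheong \emph{et al.} \cite{cheong} & trees & NP-hard\\
Klein \& Kutz \cite{kk} & plane, given size & NP-hard\\
Carmi \& Chaitman-Yerushalmi \cite{carmi} & plane, given weight & NP-hard\\
Kanj \emph{et al.} \cite{kpt} & plane, degree 4 & factor $20$\\
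Bose \emph{et al.} \cite{bhs} & plane, degree 8 & factor $\approx4.414$\\
Mo \emph{et al.} \cite{mo} & plane & factor $1.5949$\\
\hline\hline
This paper & plane, any $3\le\Delta\le\infty$ & no PTAS\\
This paper & plane & $1+\varepsilon$ in $2^{\tilde O(\sqrt n)}$ time\\
\hline
\end{tabular}
\caption{Computing spanners of small spanning ratio.}\label{tab:known}
\end{table}

Our contribution is to determine the cost of approximating $t_\infty(P)$ within $1+\varepsilon$, up to a polylogarithmic factor in the exponent. We show that deciding between $t_3(P)\le1.39998$ and $t_\infty(P)\ge1.40002$ is NP-hard, and that it cannot be done in time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis (ETH). This single statement covers every degree bound $\Delta\ge3$. It also separates the spanning ratio from the total weight, for which a quasi-polynomial approximation scheme exists \cite{remy}. We then give an approximation scheme that runs in time $2^{\sqrt n(\log n/\varepsilon)^{O(1)}}$ on every point set. It can also respect a degree bound, at the price of replacing $\sqrt n$ by $\sqrt n+\log\Phi$. Our hardness factor is small, and we do not determine the best factor achievable in polynomial time.

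Section~\ref{sec:build} builds a point set $S(\varphi)$ from a formula $\varphi$. Section~\ref{sec:encode} relates $\varphi$ to a colouring problem on $S(\varphi)$, and Section~\ref{sec:ratio} relates the colourings to the spanning ratio. Section~\ref{sec:degree} lowers the degree to 3 and proves the hardness theorem. Section~\ref{sec:scheme} presents the approximation scheme.

\section{Building $S(\varphi)$}\label{sec:build}

The set $S(\varphi)$ is a slightly perturbed rectangular grid. A plane graph of small spanning ratio on it must contain all the grid edges, so only one diagonal per cell remains to be chosen. A rectangle that is almost a square then needs diagonals of both directions among its cells. In a cell with sides in proportion $3:4$, the detour around a missing diagonal is exactly $7/5$, so a slight tilt lets us prescribe the diagonal of that cell. We reach this grid through two combinatorial problems.

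\subsection{Formulas on a Grid}

Let $\varphi$ be a 3-CNF formula with $s$ clauses. We use the reduction of de Berg \emph{et al.} \cite{framework} to \textsc{Grid Embedded SAT}. In polynomial time it produces an equisatisfiable formula with at most three literals per clause and at most three occurrences per variable. It also produces a drawing of the incidence graph in an $O(s)\times O(s)$ grid, in which the edges are internally disjoint grid paths. (The graph is first drawn with crossings, which are then replaced by the constant-size gadget of Lichtenstein \cite{licht}.)

\begin{definition}
Let $F$ be a subgraph of a square grid in which some pairwise non-adjacent vertices are \emph{marked}. Give each edge a value in $\{0,1\}$. An edge of value 1 \emph{points to} its south or west endpoint, and an edge of value 0 points to its north or east endpoint. The values \emph{satisfy} $F$ if the edges at each marked vertex have a common value, and each unmarked vertex has an edge pointing to it.
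\end{definition}

\begin{lemma}\label{lem:grid}
From $\varphi$ we can compute in polynomial time such a graph $F$, in an $N\times N$ grid with $N=O(s)$, that is satisfiable if and only if $\varphi$ is.
\end{lemma}

\begin{proof}
Start from the drawing above. Repeatedly delete a variable that does not occur with both signs, together with its clauses. Each remaining variable has at most two occurrences of each sign, and occurrences of equal sign are consecutive around it. Hence, in a small square around the variable, its paths can be rerouted without crossings so that positive occurrences leave to the south or west and negative ones to the north or east. (Separating the signs in this way follows \cite{bk}.) There are finitely many local configurations, so refining the grid by a constant factor gives enough room. Let $F$ be the resulting drawing, with the variables marked.

Identify the value of a variable with the common value of its edges. The first edge of a path points away from the variable exactly when the literal is true. Given a satisfying assignment, direct each path like its first edge. Then every interior vertex of a path, and every clause, has an edge pointing to it. Conversely, suppose $F$ is satisfied, and take an edge pointing to a clause. Each interior vertex of its path needs an incoming edge, so the whole path points to the clause, and the literal is true. \qed
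\end{proof}

\subsection{The Array}

\begin{definition}
An \emph{array} has a \emph{site} $(c,r)$ for each \emph{column} $c$ and \emph{level} $r$ in two integer intervals. The \emph{link} $[c,r]$ joins its \emph{lower site} $(c,r)$ to its \emph{upper site} $(c,r+1)$. The links $[\cdot,r]$ form \emph{strip} $r$, and $[c,r]$ and $[c+1,r]$ are \emph{neighbours}. Some sites and links are \emph{fixed} to 0 or 1, and the others are \emph{free}.

Suppose that all sites and links have values in $\{0,1\}$. A link \emph{pushes} if it and its lower site are both 1. It \emph{pulls} if it and its upper site are both 0. A \emph{solution} extends the fixed values so that no pushing link is a neighbour of a pulling link.
\end{definition}

No link both pushes and pulls. We call a link that does neither \emph{neutral}, and we call the site $(c,r)$ \emph{even} if $c+r$ is even.

\medskip\noindent
\begin{tabular}{ll}
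\textbf{Algorithm:}&\textbf{BuildArray($F$)}\\
\textbf{INPUT:}&The graph $F$ of Lemma~\ref{lem:grid}, with coordinates in $\{0,\dots,N-1\}$.\\
\textbf{OUTPUT:}&An array $A$ with $|c|\le20N+20$ and $-100\le r\le200N+100$.
\end{tabular}

\begin{description}
\item[Step 1:] Give the vertex $(a,b)$ of $F$ the \emph{centre} $(c,h)=(20(a-b),100(a+b))$.
\item[Step 2:] For a marked vertex with centre $(c,h)$, the links in columns $c-10$ to $c+11$ and strips $h-10$ to $h+9$ form its \emph{box}.
\item[Step 3:] For an edge that leaves a vertex with centre $(c,h)$ to the east, let $p=c+10$. For one that leaves to the north, let $p=c-10$. The links in columns $p,p+1$ and strips $h+1$ to $h+99$ form the \emph{leg} of the edge. Its \emph{lower end} is the even site $(p+1,h+1)$, and its \emph{upper end} is the even site $(p,h+100)$.
\item[Step 4:] Fix every link $[c',r]$ of a box or leg to 1 if $c'+r$ is even, and to 0 otherwise.
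\item[Step 5:] For an unmarked vertex with centre $(c,h)$, the links $[c',h]$ with $|c'-c|\le12$ form its \emph{bar}. Fix the leftmost link to 1 and the rightmost to 0. The ends of legs among the sites of the bar are its \emph{terminals}. Fix its other lower sites to 1 and its other upper sites to 0.
\end{description}

Centres on the same level are at least 40 columns apart. A leg overlaps only the boxes of its endpoints, and its columns are among those of the box or bar of each endpoint. Within a strip, the fixed links therefore form well separated groups, each of which is a single link or an interval of alternating values. This gives the following property.
\begin{quote}
$(*)$ Among any three consecutive links of a strip, two are free, or two are fixed to different values.
\end{quote}

\subsection{The Point Set}

Let $\lambda=1/250$.

\medskip\noindent
\begin{tabular}{ll}
\textbf{Algorithm:}&\textbf{BuildPoints($A$)}\\
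\textbf{INPUT:}&The array $A$.\\
\textbf{OUTPUT:}&A set $S(\varphi)$ of $O(s^2)$ points.
\end{tabular}

\begin{description}
\item[Step 1:] Cut a rectangle into columns and rows as follows. Each column of $A$ gets a \emph{wide} column of width 16, and consecutive wide columns are separated by a \emph{narrow} column of width 9. Rows are \emph{regular}, of height 12, or \emph{flat}, of height 6. From bottom to top, each level gets a flat, a regular and a flat row, and each strip gets three regular rows between those of its two levels. Let $S_0$ be the set of all corners of cells.
\item[Step 2:] In the regular row of a level, \emph{label} the horizontal sides as follows. The wide cell of a site fixed to $v$ has both sides labelled $v$. The wide cell of a free site has labels 0 below and 1 above. The narrow cells have both sides labelled 0, then both labelled 1, and so on alternately from left to right.
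\item[Step 3:] In the three rows of a strip, each column has four horizontal sides. Label them from bottom to top with the following words.
\begin{center}
\begin{tabular}{l@{\qquad}l}
narrow column&$1100$\\
link fixed to 1&$0110$\\
link fixed to 0&$1001$\\
free link&$0101$ and $1010$, alternately along the free links
\end{tabular}
\end{center}
\item[Step 4:] All horizontal grid lines except the lowest and the highest are now labelled. Split each labelled line into maximal runs of equal labels. Along a run of $k$ sides labelled 1, lift the $k+1$ points, from left to right, by $0,\lambda,\dots,(k-1)\lambda,5\lambda$. Along a run labelled 0, lift them by $5\lambda,4\lambda,\dots,(6-k)\lambda,0$. Return the resulting set $S(\varphi)$.
\end{description}

\begin{lemma}\label{lem:runs}
Every run has at most five sides. Hence all lifts lie in $[0,5\lambda]$, a side labelled 1 rises by at least $\lambda$ from left to right, and a side labelled 0 falls by at least $\lambda$.
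\end{lemma}

\begin{proof}
On a line labelled in Step 2, consecutive narrow sides differ, so runs have at most three sides. On a line labelled in Step 3, six consecutive sides include those of three consecutive links. By $(*)$, two of these links have complementary words. \qed
\end{proof}

\section{$S(\varphi)$ Encodes $\varphi$}\label{sec:encode}

\subsection{Solutions of the Array}

\begin{lemma}\label{lem:array}
The array $A$ has a solution if and only if $F$ is satisfiable.
\end{lemma}

\begin{proof}
Take a solution of $A$. Let $(c,r)$ be an even site, and let $[c,r]$ and its neighbour $[c',r]$ lie in a box or leg. These links are fixed to 1 and 0. If $(c,r)$ is 1, the first link pushes, so the second does not pull, and $(c',r+1)$ is 1. Thus the value 1 propagates upward along diagonal steps between even sites. In particular, it propagates
\begin{itemize}
\item from the lower end of a leg to its upper end;
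\item from the centre of a box to the upper ends of the legs above it;
\item from the lower ends of the legs below a box to its centre.
\end{itemize}
For the last two, use ten steps in one direction inside the box and a zigzag in the leg.

Give an edge of $F$ the value of the centre of its marked endpoint, if it has one. Otherwise give it the value of the lower end of its leg. Now consider a bar. If all its lower sites were 1 and all its upper sites were 0, each of its links would push or pull according to its value. The values go from 1 at the left to 0 at the right, so a pushing link would have a pulling neighbour. Hence some lower terminal is 0 or some upper terminal is 1. By the propagation rules, the corresponding edge has the same value as this terminal, so it points to the vertex of the bar. Thus $F$ is satisfied.

Conversely, take values that satisfy $F$. Each link of a leg or box has exactly one even site. Give this site the value of the edge, or the common value at the marked vertex. We call these sites \emph{owned}. Their values are consistent, and none of them is fixed. Give each remaining free site $(c,h+k)$, where $100\mid h$ and $1\le k\le100$, the value 1 if $k\le g(c)$ and 0 otherwise. Here $g(c)=50+(c\bmod2)$.

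In a leg or box of value 1 no link pulls, and in one of value 0 no link pushes. In a bar, some lower terminal is 0 or some upper terminal is 1, so the link at this terminal can be made neutral. Set the links to its left to 1 and those to its right to 0. This creates no conflict inside the bar.

It remains to set each link $[c,h+k]$, with $100\mid h$ and $0\le k\le99$, that lies in no leg, box or bar.
\begin{enumerate}
\item $k<g(c)$. If the link above it were in a leg or box, our link would be in a leg, box or bar. So its upper site is not owned. That site is not fixed either, and hence it is 1. Set the link to 0, which makes it neutral.
\item $k>g(c)$. In the same way its lower site is neither owned nor fixed, and hence is 0. Set the link to 1, which makes it neutral.
\item $k=g(c)$. At most one neighbour lies in a leg. Any other neighbour falls under the first two cases and is neutral. Set the link to 0 if a neighbour pulls, and to 1 otherwise.
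\end{enumerate}
No pushing link has a pulling neighbour, so this is a solution. \qed
\end{proof}

\subsection{Colourings of the Cells}

A diagonal of a cell has \emph{colour} 1 if it joins the top left and bottom right corners, and colour 0 otherwise. Colouring a cell means choosing one of its diagonals. A \emph{domino} consists of two vertically adjacent wide cells, one of them flat. A \emph{block} is a $2\times2$ group of cells.

\begin{definition}
A colouring of the cells is \emph{valid} if
\begin{description}
\item[(V1)] the colour of each regular cell is the label of its bottom or top side;
\item[(V2)] each domino has both colours; and
\item[(V3)] each block in two regular rows has both colours.
\end{description}
\end{definition}

Every other block contains a domino. Thus in a valid colouring all blocks have both colours.

\begin{lemma}\label{lem:colour}
A valid colouring exists if and only if $A$ has a solution.
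\end{lemma}

\begin{proof}
Read the value of a site from its wide regular cell, and the value of a link from the middle one of its three cells. Condition (V2) says that the two flat cells next to a site have the opposite colour, and that the bottom and top cells of a link have the colours of its lower and upper sites.

The bottom and top cells of a link have two different labels, so (V1) does not restrict them. On the other wide cells, (V1) says exactly that the fixed values are respected. In a narrow column of a strip, it says that the colours from bottom to top are $1,y,0$ for some $y$. The narrow cells outside the strips do not occur in (V2) or (V3), and can be coloured to satisfy (V1).

Consider a narrow column of a strip and a link next to it. Their lower block is monochromatic exactly when $y=1$ and the link pushes. Their upper block is monochromatic exactly when $y=0$ and the link pulls. So $y$ can be chosen to satisfy (V3) unless one of the two links next to the column pushes and the other pulls. \qed
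\end{proof}

\section{The Spanning Ratio of $S(\varphi)$}\label{sec:ratio}

Let $\gamma=3\cdot10^{-5}$. The \emph{detour} of a path is its length divided by the distance between its ends. Distances in $S_0$ are at least 6, and lifting changes a distance by at most $5\lambda=0.02$. Hence
\begin{equation}\label{eq:lift}
\text{lifting changes any detour by a factor of at most }301/299<1.007.
\end{equation}
This lets us work in $S_0$, except for opposite corners of a regular cell.

\subsection{Paths Around a Cell}

\begin{lemma}\label{lem:cell}
Let $pq$ be the diagonal of colour $v$ of a regular cell of $S(\varphi)$. Consider a path from $p$ to $q$ along one vertical side and one horizontal side $e$ of the cell. Its detour is more than $7/5+\gamma$ if $e$ has label $v$, and less than $7/5-\gamma$ otherwise.
\end{lemma}

\begin{proof}
Let $p$ be the lower of the two corners. Let $w\in\{9,16\}$ be the width of the cell and $D\in\{15,20\}$ the length of its diagonal in $S_0$, so that $w+12=\frac75D$. Let $a$ be the lift of $q$ minus the lift of $p$, and let $b$ be the height that the path gains along $e$. By Lemma~\ref{lem:runs}, $|a|\le5\lambda$ and $\lambda\le|b|\le5\lambda$. Moreover, $b<0$ exactly when $e$ has label $v$.

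The path has length $\ell=12+a-b+\sqrt{w^2+b^2}$, and $|pq|=\sqrt{w^2+(12+a)^2}$. The second derivative of $x\mapsto\sqrt{w^2+x^2}$ lies in $[0,1/9]$. Therefore
\[
\ell=w+12+a-b+\theta_1,\qquad|pq|=D+\frac{12a}{D}+\theta_2,\qquad0\le\theta_1,\theta_2\le\frac{25\lambda^2}{18},
\]
and so
\[
\ell-\tfrac75|pq|=-b+\Bigl(1-\frac{84}{5D}\Bigr)a+\theta,\qquad|\theta|<2\lambda^2.
\]
The coefficient of $a$ is $-3/25$ or $4/25$. Hence the right side has the sign of $-b$, and its absolute value is at least $\lambda-\frac45\lambda-2\lambda^2=0.000768$. This exceeds $\gamma|pq|$, since $|pq|\le20.02$. \qed
\end{proof}

\subsection{Valid Colourings Give Spanners}

\begin{lemma}\label{lem:yes}
The sides of the cells, together with the diagonals of a valid colouring, form a plane $(7/5-\gamma)$-spanner of $S(\varphi)$ of maximum degree at most 8.
\end{lemma}

\begin{proof}
The lifted cells are trapezoids, so the graph is plane. Suppose first that $p$ and $q$ are opposite corners of a regular cell. If $pq$ is not an edge, then by (V1) some horizontal side of the cell has a label different from the colour of $pq$, and Lemma~\ref{lem:cell} applies.

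For every other pair we find a path of detour at most $1.387$ in $S_0$. This suffices by (\ref{eq:lift}). Let $p$ and $q$ span a rectangle of width $W$ and height $H$, with $k$ columns and $l$ rows. A staircase of sides has length $W+H$. If one of $W,H$ is at least $3/2$ times the other, its detour is at most $5/\sqrt{13}<1.387$. So assume $2/3<W/H<3/2$.

Call a diagonal \emph{helpful} if its slope has the same sign as that of $pq$. Using a helpful diagonal in place of two sides saves at least $15-\sqrt{117}>4$.

If $l=1$, then $k=1$, because $k\ge2$ gives $W\ge25$ and $H\le12$. If $k=1$, the possible sizes are $9\times12$, $16\times12$ and $16\times18$. The first two are regular cells. The third is a domino, which contains a helpful diagonal, so the detour is at most $30/\sqrt{580}<1.25$.

Finally let $k,l\ge2$ and $m=\lfloor\min(k,l)/2\rfloor$. Place $m$ blocks corner to corner, starting at $p$ and going towards $q$. Each contains a helpful diagonal, and a single monotone path can use all $m$ of them. Since $\min(k,l)\le3m$, one of $W,H$ is at most $48m$, so $W+H\le120m$. The path has length at most $W+H-4m\le\frac{29}{30}(W+H)$. Its detour is at most $\frac{29}{30}\sqrt2<1.37$. \qed
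\end{proof}

\subsection{Spanners Give Valid Colourings}

\begin{lemma}\label{lem:no}
If $S(\varphi)$ has a plane $(7/5+\gamma)$-spanner $G$, then a valid colouring exists.
\end{lemma}

\begin{proof}
Let $pq$ be a side of a cell, of length $\ell\le16$ in $S_0$. Any third point $z$ of $S_0$ is at distance at least 6 from $p$ and $q$, and its projection onto the line $pq$ is outside the open segment. Hence $|pz|+|zq|\ge6+\sqrt{36+\ell^2}>1.44\,\ell$. By (\ref{eq:lift}), $pq$ is an edge of $G$.

The lifted cells tile the convex hull of $S(\varphi)$, so every other edge of $G$ is a diagonal of a cell. Add a diagonal to each cell that has none. This defines a colouring.

Consider in $S_0$ a $W\times H$ rectangle $B$ of cells that all have the same colour. Let $p$ and $q$ be the two opposite corners of $B$ for which no diagonal in $B$ is helpful. We claim that every path from $p$ to $q$ in $G$ has length at least $W+H$ in $S_0$.

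Map each vertex to its nearest point of $B$. This lengthens no edge, and it maps an edge that is not contained in $B$ to a point or to a side on the boundary of $B$. So we may assume that the path stays in $B$. Choose the signs so that $\pm x\pm y$ increases by $W+H$ from $p$ to $q$. Along a side or an unhelpful diagonal, this function changes by at most the length of the edge. The claim follows.

A monochromatic domino would thus force a detour of $34/\sqrt{580}>1.411$ in $S_0$. A monochromatic block in two regular rows would force $49/\sqrt{1201}>1.413$. Both contradict (\ref{eq:lift}), which proves (V2) and (V3).

For (V1), suppose that a regular cell of width $w$ has both labels equal to $v$, and that its diagonal $pq$ of colour $v$ is absent. A path from $p$ to $q$ through a third corner of the cell has detour more than $7/5+\gamma$, by Lemma~\ref{lem:cell} and the triangle inequality. Any other path contains an edge with exactly one endpoint in the cell. The nearest point map onto the cell shortens this edge by at least $\sqrt{16^2+6^2}-16>1$. In $S_0$ the path therefore has length at least $w+13$, and detour at least $1.45$. This again contradicts (\ref{eq:lift}). \qed
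\end{proof}

Lemmas~\ref{lem:grid}--\ref{lem:no} together give the following.

\begin{corollary}\label{cor:gap}
If $\varphi$ is satisfiable, then $t_8(S(\varphi))\le7/5-\gamma$. Otherwise $t_\infty(S(\varphi))>7/5+\gamma$.
\end{corollary}

\section{The Gap Holds for Maximum Degree 3}\label{sec:degree}

We now apply the familiar device of replacing each vertex by a short path. Scale $S(\varphi)$ by 250 to get a set $S\subset\{0,\dots,K\}^2$ with $K=O(s)$. Let $\xi=K^{-c}$ for a sufficiently large constant $c$. Replace each $p\in S$ by a \emph{cluster} of eight equally spaced points within distance $\xi/2$ of $p$, on the line through $p$ with direction $(1,2K)$. No segment between points of $S$ has this direction.

Then move the points one at a time, by a much smaller inverse polynomial amount, so that no three are collinear. This is possible because, for $n$ points, the lines through earlier pairs cannot cover a fine $n^2\times n^2$ grid. Call the result $Q(\varphi)$.

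\begin{lemma}\label{lem:split}
$t_3(Q(\varphi))\le(1+O(\xi))\,t_8(S)$.
\end{lemma}

\begin{proof}
Take a plane graph $G$ on $S$ of maximum degree at most 8. We first ignore the final perturbation. Join each cluster by a path along its line. Attach the edges of $G$ at $p$ to distinct points of the cluster of $p$. On each side of the line, do this in the order of their directions. The maximum degree is at most 3.

Nonzero angles between the edges of $G$ and the cluster line, and distances between disjoint edges or vertices of $G$, are at least $K^{-O(1)}$. So for large $c$, two edges at the same cluster either lie on opposite sides of its line or diverge, and no other crossing can arise. The graph is plane.

Every edge of $G$ has length at least 1. Following it in the new graph, and crossing one cluster, adds $O(\xi)$. Thus the detours between different clusters grow by a factor $1+O(\xi)$, while those inside a cluster are 1. A small enough inverse polynomial perturbation preserves planarity and these bounds. \qed
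\end{proof}

\begin{lemma}\label{lem:contract}
$t_\infty(S)\le(1+O(\xi))\,t_\infty(Q(\varphi))$.
\end{lemma}

\begin{proof}
Take a plane graph on $Q(\varphi)$. Replace each edge between the clusters of distinct points $p,q\in S$ by the segment $pq$, subdivided at the points of $S$ on it. Lengths and distances between clusters change by a factor $1+O(\xi)$, so it remains to check planarity.

If two different new edges meet at a point outside $S$, they are not collinear. Then their segments $pq$ and $p'q'$ cross properly. The four orientation determinants that certify this crossing are nonzero integers. Moving the endpoints by $\xi$ changes them by $O(K\xi)<1$, so the original edges cross too. This is a contradiction. \qed
\end{proof}

The set $Q(\varphi)$ has $n=O(s^2)$ points, and after scaling its coordinates are polynomially bounded integers. Under ETH, 3-SAT cannot be solved in time $2^{o(s)}$ \cite{ipz}. Corollary~\ref{cor:gap} and the last two lemmas now give the hardness theorem.

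\begin{theorem}\label{thm:hard}
Given $n$ points $P$ with polynomially bounded integer coordinates, no three on a line, it is NP-hard to distinguish $t_3(P)\le1.39998$ from $t_\infty(P)\ge1.40002$. Under ETH this cannot be done in time $2^{o(\sqrt n)}$. Both statements therefore also hold for approximating $t_\Delta(P)$ within a factor $1+2\cdot10^{-5}$, for every $3\le\Delta\le\infty$.
\end{theorem}

\section{A Subexponential Approximation Scheme}\label{sec:scheme}

Given $P$, $t\ge1$ and $0<\varepsilon\le1$, we will find a plane $(1+\varepsilon)t$-spanner of $P$ whenever a plane $t$-spanner exists. We use the real RAM with square roots. Set
\[
\eta=\frac{\varepsilon}{100t},\qquad C=4t,\qquad M=\frac{8tn^3}{\eta}.
\]
If a degree bound $\Delta$ is given, we use $M=\max(8tn^3/\eta,\Phi)$ instead.

The algorithm is a dynamic program over separators of size about $\sqrt n$. The distances across such a separator form a table with about $n$ entries, which is too many to enumerate. We therefore allow a path to \emph{jump} between any two points $x,y$ at cost $C|xy|$. With jumps, the distances in every partial solution are within a factor $C$ of the Euclidean ones, and then about $\sqrt n$ entries determine the table approximately. The jumps are removed at the end.

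\subsection{Pairs and Separators}

Two ordered pairs of distinct points $(p,q)$ and $(a,b)$ are \emph{$\eta$-close} if $|pa|$ and $|qb|$ are both at most $\eta\min(|pq|,|ab|)$. Their lengths then differ by a factor of at most $1+2\eta$. An \emph{$\eta$-net} of a set $X$ is a maximal set of ordered pairs from $X$, no two of which are $\eta$-close. It can be computed greedily, and every pair from $X$ is $\eta$-close to one of its members.

\begin{lemma}\label{lem:net}
An $\eta$-net of $X$ has $O(|X|/\eta^2)$ members. For $\mu\ge1$, only $O(\mu^2/\eta^4)$ of them have length in $[r,2r]$ and first point in a given disk of radius $\mu r$.
\end{lemma}

\begin{proof}
Callahan and Kosaraju \cite{ck} cover all pairs from $X$ by $O(|X|/\eta^2)$ products $A\times B$, in which $A$ and $B$ have diameter at most $\eta$ times their distance. Each product contains at most one member. For the second bound, take a grid with cells of diameter $\eta r$. A member is determined by the cells of its two points. There are $O(\mu^2/\eta^2)$ choices for the first cell, and then $O(1/\eta^2)$ for the second. \qed
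\end{proof}

Fix an $\eta$-net of $P$ and call its members \emph{objects}. Object $i=(a_i,b_i)$ has length $\ell_i=|a_ib_i|$. Let $D_i$ be the disk with centre $a_i$ and radius $r_i=4t\ell_i$. Objects $i$ and $j$ are \emph{adjacent} if $D_i$ meets $D_j$ and $1/M\le\ell_i/\ell_j\le M$.

The next proof adapts the random circle argument for sphere separators \cite{mttv,harpeled}.

\begin{lemma}\label{lem:sep}
Every set of $m\ge1$ objects can be partitioned into a set $Z$ of size $(t/\eta)^{O(1)}(\sqrt m+\log M)$ and two sets of size at most $\frac{71}{72}m$, with no adjacency between the two.
\end{lemma}

\begin{proof}
Let $\kappa=t^2/\eta^4$. By Lemma~\ref{lem:net}, a disk of radius $R$ meets $O(\kappa(1+R/r)^2)$ disks $D_i$ with $r_i\in[r,2r]$. Let $B(o,R)$ be a smallest disk that contains at least $m/72$ of our $m$ disks. Choose $R'$ uniformly in $[R,2R]$.

Put into $Z$ the objects with $R/4\le r_i\le2MR$ whose disks meet $B(o,2R)$. There are $O(\kappa\log M)$ of them. Also put into $Z$ the objects with $r_i<R/4$ whose disks meet the boundary of $B(o,R')$. For each such object this happens with probability at most $2r_i/R$. The objects with $r_i\le R/\sqrt m$ contribute at most $2\sqrt m$ in expectation. For $R/\sqrt m\le r\le R$, those with $r_i\in[r,2r]$ contribute $O(\kappa R/r)$. These terms sum to $O(\kappa\sqrt m)$ over doubling values of $r$. Fix an $R'$ that achieves this bound.

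Call a remaining object \emph{inner} if its disk lies in $B(o,R')$, and \emph{outer} otherwise. Inner objects have $r_i<R/4$. An outer object has a disk disjoint from $B(o,R')$, or has $r_i>2MR$. So no inner object is adjacent to an outer one.

By the choice of $R$, at most $\frac{71}{72}m$ objects are outer. The disk $B(o,2R)$ is covered by 36 disks of radius $R/2$. By the minimality of $R$, each of them contains the centres of fewer than $m/72$ inner objects. Hence at most $m/2$ objects are inner. \qed
\end{proof}

We find such partitions by exhaustive search over $Z$, and recurse on the two parts. This gives a binary tree of height at most $h=O(\log n)$, where we take $h\ge1$. A node $\tau$ stores its separator $Z_\tau$. Let $B_\tau$ be the union of the separators of $\tau$ and its ancestors. Let $V_\tau$ be the union of $B_\tau$ and the separators of the descendants of $\tau$. Then
\begin{equation}\label{eq:bag}
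|B_\tau|\le b:=(\sqrt n+\log M)(t\log n/\varepsilon)^{O(1)}.
\end{equation}
Adjacent objects are stored on a common path from the root. Hence every set of pairwise adjacent objects lies in some $B_\tau$, and every object adjacent to one in $Z_\tau$ lies in $V_\tau$.

\subsection{Building the Graph}

A \emph{selection} assigns to each object either nothing or one directed edge on $P$. This edge must be $\eta$-close to the object and have no point of $P$ in its interior. It lies in the disk of the object. The \emph{ports} of object $i$ are $a_i$, $b_i$ and the endpoints of its selected edge. Let $\zeta=\eta/(7Ch)$.

Given a selection, we define a \emph{summary} for each node $\tau$, from the leaves upward. Let $d_\tau$ be the shortest path metric on $P$ in the graph with the following edges:
\begin{itemize}
\item all jumps $xy$, with weight $C|xy|$;
\item the selected edges of $B_\tau$, with their Euclidean lengths;
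\item the weighted pairs in the summaries of the children of $\tau$.
\end{itemize}
Compute, by a fixed rule, a $\zeta$-net of the ports of the objects in $B_\tau$. Give each member $(x,y)$ the least weight $|xy|(1+\zeta)^k$, with $k\ge0$ an integer, that is at least $d_\tau(x,y)$. This weighted net is the summary of $\tau$. Note that $|xy|\le d_\tau(x,y)\le C|xy|$.

The selection \emph{passes} at $\tau$ if
\begin{description}
\item[(T1)] the selected edges of adjacent objects in $B_\tau$ do not cross;
\item[(T2)] $d_\tau(a_i,b_i)\le t(1+50t\eta)\,\ell_i$ for all $i\in Z_\tau$; and
\item[(T3)] the selected edges of $B_\tau$ form a graph of maximum degree at most $\Delta$, if a degree bound is given.
\end{description}

\noindent
\begin{tabular}{ll}
\textbf{Algorithm:}&\textbf{Approximate($P,t,\varepsilon,\Delta$)}\\
\textbf{INPUT:}&A point set $P$, the parameters $t,\varepsilon$, and possibly $\Delta$.\\
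\textbf{OUTPUT:}&A plane $(1+\varepsilon)t$-spanner of $P$, or failure.
\end{tabular}

\begin{description}
\item[Step 1:] Compute the objects and the tree.
\item[Step 2:] From the leaves upward, for each node $\tau$ and each selection on $B_\tau$, list the summaries of $\tau$ that arise from an extension to $V_\tau$ that passes at $\tau$ and all its descendants. To do so, try all selections on the separators of the children, and all summaries in the corresponding lists of the children. Keep one witness for each entry.
\item[Step 3:] If all lists at the root are empty, report failure. Otherwise let $H$ be the graph of the selected edges of a witness.
\item[Step 4:] Remove the crossings of $H$ by Lemma~\ref{lem:uncross} below, and return the result.
\end{description}

Step 2 is correct because the two subtrees of $\tau$ store disjoint sets of objects, and affect the tests and the summary at $\tau$ only through their own summaries. There are $n^{O(b)}$ selections on $B_\tau$. For each of them, a summary consists of $O(b/\zeta^2)$ weights, each with $O(\zeta^{-1}\log C)$ possible values. By (\ref{eq:bag}), the running time is
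\begin{equation}\label{eq:time}
2^{(\sqrt n+\log M)(t\log n/\varepsilon)^{O(1)}}.
\end{equation}

\subsection{The Algorithm Finds a Selection}

Fix a selection. A \emph{route} is a sequence $(x_0,i_0),\dots,(x_k,i_k)$ in which $x_j$ is a port of object $i_j$, and consecutive objects are equal or adjacent. A step costs its Euclidean length if it stays at one object and follows its selected edge. Every other step is charged as a jump.

\begin{lemma}\label{lem:route}
Suppose that all objects of a route lie in $V_\tau$, and that the first and last lie in $B_\tau$. Then $d_\tau(x_0,x_k)$ is at most $1+2\eta$ times the cost of the route.
\end{lemma}

\begin{proof}
We prove the bound $(1+7C\zeta)^g$ by induction on the height $g$ of $\tau$. This suffices, since $(1+7C\zeta)^h\le e^\eta\le1+2\eta$.

Cut the route at all its objects that lie in $B_\tau$. A piece that is a single step costs at least the $d_\tau$-distance between its ends. In any other piece, the interior objects are all stored in the subtree of one child $\sigma$, because there is no adjacency between the two subtrees. The induction hypothesis for $\sigma$ applies to this piece. Let $x\ne y$ be its ends, and let $(x',y')$ be a member of the summary of $\sigma$ that is $\zeta$-close to $(x,y)$. Using the jumps $xx'$ and $y'y$ twice, we get
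\[
d_\tau(x,y)\le2C\zeta|xy|+(1+\zeta)\bigl(d_\sigma(x,y)+2C\zeta|xy|\bigr)\le(1+7C\zeta)\,d_\sigma(x,y).
\]
Summing over the pieces completes the induction. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $P$ has a plane $t$-spanner $G$, of maximum degree at most $\Delta$ when a bound is given, then some selection passes at every node.
\end{lemma}

\begin{proof}
For each object, select a directed edge of $G$ that is $\eta$-close to it, if there is one. Then (T1) and (T3) hold. For (T2), let $i\in Z_\tau$, $\ell=\ell_i$ and $\theta=\eta\ell/n$. Take a simple path in $G$ from $a_i$ to $b_i$ of length at most $t\ell$.

Call its edges of length at least $\theta$ \emph{real segments}. The other edges have total length at most $\eta\ell$. Replace each maximal subpath of them by the segment between its ends. Call this a \emph{virtual segment} if its length is at least $\theta$, and a \emph{gap} otherwise.

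For each real or virtual segment $(p,q)$, choose an object $j$ that is $\eta$-close to it. If the segment is real, then $j$ has a selected edge, which we call $(p',q')$. If it is virtual, let $(p',q')=(a_j,b_j)$. In both cases $|pp'|$ and $|qq'|$ are at most $3\eta|pq|$. Start at $(a_i,i)$, visit $(p',j)$ and $(q',j)$ for each segment in order, and end at $(b_i,i)$.

All these objects have length in $[\theta/2,2t\ell]$, so their lengths differ by a factor of at most $M$. The disk $D_j$ contains $p$, and it contains every point within distance $|pq|\ge\theta$ of $q$. So it meets the disk of the next object. It also meets $D_i$, which contains the whole path. Hence the sequence is a route, and each of its objects is equal or adjacent to $i$ and thus lies in $V_\tau$.

The selected edges on the route cost at most $(1+6\eta)t\ell$. The displacements of the endpoints add at most $6C\eta t\ell$. The virtual segments and gaps add at most $2C\eta\ell$. The total is at most $t(1+38t\eta)\ell$. By Lemma~\ref{lem:route}, $d_\tau(a_i,b_i)\le t(1+50t\eta)\ell$. \qed
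\end{proof}

\subsection{The Output is a Plane Spanner}

We first remove the jumps, by the induction on distance that is standard for spanners built from well-separated pairs.

\begin{lemma}\label{lem:sound}
The graph $H$ of Step 3 is a $t'$-spanner, where $t'=t(1+61t\eta)$.
\end{lemma}

\begin{proof}
Let $H^+$ be $H$ together with all jumps. By induction on the tree, every $d_\tau$ is at least the distance in $H^+$. Given distinct points $p,q$, take an object $i$ that is $\eta$-close to $(p,q)$. By (T2),
\[
d_{H^+}(p,q)\le2C\eta|pq|+t(1+50t\eta)(1+2\eta)|pq|\le t'|pq|.
\]
Since $t'<C$, every jump $xy$ on a shortest such path has $|xy|<|pq|$. By induction on $|pq|$, the graph $H$ has a path from $x$ to $y$ of length at most $t'|xy|\le C|xy|$. Substituting these paths gives $d_H(p,q)\le t'|pq|$. \qed
\end{proof}

If two edges of $H$ cross, the disks of their objects meet. By (T1) these objects are not adjacent, so their lengths differ by a factor of more than $M$. Hence one edge is at least $M/4\ge2n^3/\eta$ times as long as the other. Such crossings are cheap to remove.

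\begin{lemma}\label{lem:uncross}
Let $H$ be a graph on $P$ with no vertex in the interior of an edge. Suppose that of any two crossing edges, one is at least $2n^3/\eta$ times as long as the other. Then we can compute in polynomial time a plane graph $J$ on $P$ with $d_J\le(1+\eta)d_H$. If $H$ is plane, then $J=H$.
\end{lemma}

\begin{proof}
Insert the edges of $H$ from longest to shortest. We maintain a plane graph $J$ and, for each inserted edge $e$, a simple path $\pi_e$ in $J$ between its endpoints. When $e$ is inserted, $\pi_e=e$.

Before inserting $f=ab$, repeat the following while some edge of $J$ crosses $f$. Let $uv$ be the edge whose crossing point $z$ is nearest to $a$. Take the convex hull of the points of $P$ in the triangle $uza$. Its boundary contains a chain from $u$ to $a$ that faces $z$, and we subdivide this chain at the points of $P$ on it. Define a chain from $a$ to $v$ in the triangle $vza$ in the same way. Replace $uv$ by the two chains, both in $J$ and in the paths $\pi_e$. By convexity, their total length is at most $|uv|+2|f|$.

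The two chains lie on opposite sides of $f$ and do not cross it. Suppose that another edge of $J$ crosses the first chain. It then enters the part of the triangle $uza$ outside the hull. It cannot end there, and by convexity it cannot return to the hull. So it leaves through $uz$ or $za$. The former contradicts the planarity of $J$, and the latter contradicts the choice of $z$. The second chain is symmetric. Thus $J$ stays plane, and the number of edges crossing $f$ drops by one.

When no crossing is left, add $f$ and shorten each $\pi_e$ to a simple path. Each $\pi_e$ had fewer than $n$ edges before this insertion, so its length grew by less than $2n|f|$.

We claim that $\pi_e$ changes only if $|e|\ge(2n^3/\eta)|f|$. At its first change, $\pi_e=e$ crosses $f$, and the claim is our hypothesis. At later changes, $f$ is no longer than it was at the first. There are fewer than $n^2$ insertions, so $\pi_e$ grows by at most $\eta|e|$ in total. \qed
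\end{proof}

The output is therefore plane, with spanning ratio at most $t(1+61t\eta)(1+\eta)\le(1+\varepsilon)t$. If a degree bound is given, then $M\ge\Phi$, so any two objects whose disks meet are adjacent. In that case $H$ is already plane. Moreover, the objects whose edges share a vertex lie in a common $B_\tau$, so (T3) bounds the degree of $H$.

Without a degree bound, $\log M=O(\log(nt/\varepsilon))$, and this term can be dropped from (\ref{eq:time}). To approximate the optimum, we try $t=1,1+\varepsilon,(1+\varepsilon)^2,\dots$ until the algorithm succeeds, and rescale $\varepsilon$. Since $t_\infty(P)\le2$ \cite{chew} and $t_4(P)\le20$ \cite{kpt}, only bounded values of $t$ occur when $\Delta\ge4$. We have proved our second theorem.

\begin{theorem}\label{thm:scheme}
Let $P$ be a set of $n$ points with spread $\Phi$, and let $0<\varepsilon\le1$.
\begin{enumerate}
\item A plane $(1+\varepsilon)\,t_\infty(P)$-spanner of $P$ can be computed in time $2^{\sqrt n(\log n/\varepsilon)^{O(1)}}$.
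\item For $\Delta\ge4$, a plane $(1+\varepsilon)\,t_\Delta(P)$-spanner of maximum degree at most $\Delta$ can be computed in time $2^{(\sqrt n+\log\Phi)(\log n/\varepsilon)^{O(1)}}$. The same holds for $\Delta=3$, with the exponent multiplied by $t_3(P)^{O(1)}$.
\end{enumerate}
Under ETH, Theorem~\ref{thm:hard} shows that for fixed $\varepsilon\le2\cdot10^{-5}$ the term $\sqrt n$ cannot be replaced by $n^{1/2-\delta}$ for any $\delta>0$, even when the spread is polynomial.
\end{theorem}

\end{document}
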